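\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,euscript}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\hol}{{\EuScript O}}
\newcommand{\D}{{\EuScript D}}
\newcommand{\A}{{\EuScript A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newcounter{num}[section]
\renewcommand{\thenum}{\thesection.\arabic{num}}
\newcommand{\parag}{\par\medskip\refstepcounter{num}\noindent{\bf\thenum}\quad}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{num}\noindent
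 {\bf #1 \thenum.--}\ }{\par\smallskip}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\title{The module $\D f^s$ for divisors which are not\\ of linear Jacobian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}
We construct generators of the annihilator of $f^s$, and free resolutions of
$\D f^s$ and $\D f^s/\D f^{s+1}$, when $f$ is tame and its Jacobian ideal is
of linear type outside a curve. This includes every reduced germ in three
variables. We do the same over $\D[s]$ when linear type fails only at a point,
which includes all isolated singularities. The proofs use a linkage
construction for $\D$-modules.}

\section*{Introduction}

Let $\hol=\CC\{x_1,\dots,x_n\}$, $n\geq 2$, with maximal ideal $\m$ and ring
of differential operators $\D$. Let $f\in\m$ be reduced, let
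$f_i=\p f/\p x_i$, and let $\Theta$ be the module of vector fields which kill
$f$. Our subject is the construction of free resolutions of $\D f^s$.

For a locally quasi-homogeneous free divisor, Calder\'on-Moreno and
Narv\'aez-Macarro \cite{CN} showed that $\Theta$ generates $\Ann_\D f^s$, and
that Spencer complexes resolve $\D f^s$ and $\D[s]f^s/\D[s]f^{s+1}$. They also
gave a free surface whose annihilator needs an operator of order two. We extend
their theorem to germs of this second kind (theorems \ref{mainI} and
\ref{mainII}, corollary \ref{quot}; tameness is defined in \ref{tame}).

\medskip\noindent{\bf (A)} Suppose that $f$ is tame and that $(f_1,\dots,f_n)$
is of linear type outside a curve. Then:
\begin{enumerate}
\item There is an exact sequence
$$0\to\D\otimes_\hol\Ext^{n-1}_\hol(C,\hol)\to
\Ann_\D f^s/\D\Theta\to(\D/\D\m)^e\to0,$$
where $C$ is a Cohen--Macaulay module on the curve. In general coordinates,
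its rank on a branch is the length of $\hol/((f_1,\dots,f_{n-1}):f_n)$ along
that branch.
\item A free resolution of $\D f^s$ is obtained by attaching to a resolution of
$\D/\D\Theta$ the dual of an $\hol$-free resolution of $C$, and $e$ copies of
the Koszul complex of $\m$. One more mapping cone resolves
$\D f^s/\D f^{s+1}$, which is $\D[s]f^s/\D[s]f^{s+1}$ if $f$ is Euler
homogeneous.
\end{enumerate}

\noindent{\bf (A$'$)} Suppose that the divisor $f=0$ is tame and that
$(f,f_1,\dots,f_n)$ is of linear type outside the origin. Then
$\Ann_{\D[s]}f^s$ is generated by its operators of total order one and
$r=\dim_\CC\hol/((f_1,\dots,f_n):f)$ further operators, and $r$ copies of the
Koszul complex of $\m$ complete the resolution of $\D[s]f^s$. One more mapping
cone resolves $\D[s]f^s/\D[s]f^{s+1}$.

\medskip
The hypotheses of (A) hold whenever the singular locus has dimension at most
one. Those of (A$'$) hold for every isolated singularity, and then $r$ is the
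difference between the Milnor and Tjurina numbers. Neither statement requires
homogeneity, and (A) allows infinitely many logarithmic strata. For the divisors
of \cite{CN} one has $C=0$ and $e=r=0$.

The new generators come from a definite formula. Assume for instance that
$\Theta$ is free. On each branch, consider the differential operators from
$\hol$ to the meromorphic functions on the branch which vanish on all the
divergences $\dv\delta$, $\delta\in\Theta$. They form a free module over the
ring of ordinary differential operators. Bases of these modules determine $C$
and $e$, and the generators are obtained from them by alternating the Spencer
differential with divisions in $\hol$. Their orders are unbounded, already for
free surfaces (proposition \ref{family}).

The earlier extensions of \cite{CN} concern annihilators generated in order
one. Free divisors with Jacobian ideal of linear type are treated in
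\cite{CN2,N15}. Walther \cite[th.~3.26]{W} proved generation in order one for
tame, strongly Euler-homogeneous, Saito-holonomic divisors. These are again of
linear Jacobian type, and they belong to the case $r=0$ of (A$'$). Generators of
higher order were studied by Yano \cite{Y} and by \`Alvarez Montaner and
Planas-Vilanova \cite{AP}, and individual free surfaces were computed in
\cite{N08}. We know of no earlier construction of resolutions for the classes
in (A) and (A$'$), apart from general Gr\"obner basis algorithms.

Both statements are deduced from the following one (proposition \ref{link}).

\medskip\noindent{\bf (B)} Let $c=n-1$ or $n$. If a $\D$-module has a finite
free resolution of length $c$ and its $\hol$-torsion is supported in
codimension $\geq c$, then the last matrix of the resolution determines an
induced submodule which contains all the torsion in codimension $c$.

\medskip
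Sections 1 and 2 deal with tame germs and with the operators of order one.
Section 3 proves (B), and section 4 proves (A) and (A$'$). Section 5 gives the
formulas for free divisors. Section 6 contains examples and the cases left
open. In particular, it shows that (A) is false if the curve is replaced by a
surface.

The mapping cone in (B) is modelled on the one used for linked ideals by
Peskine and Szpiro \cite{PS2}. The use of modules supported at a point in the
study of $\D[s]f^s$ goes back to Malgrange \cite{M} and Yano \cite{Y}. The
acyclicity argument in proposition \ref{first} is that of Herzog, Simis and
Vasconcelos \cite{HSV}.

\section{Tame germs and ideals of linear type}

\parag We treat two cases together:
\begin{enumerate}
\item[(I)] $\A=\D$ and $m=n-1$;
\item[(II)] $\A=\D[s]$ and $m=n$; here we put $\p_{n+1}=s$ and $f_{n+1}=f$.
\end{enumerate}
In both, $\A$ is filtered by the degree in $\p_1,\dots,\p_{m+1}$. Its graded
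ring is $S=\hol[\xi_1,\dots,\xi_{m+1}]$, and $\sigma$ denotes the symbol. Put
$$J=(f_1,\dots,f_{m+1}),\qquad \ga=((f_1,\dots,f_m):f_{m+1}),\qquad
T=\bigoplus_{i=1}^{m+1}\hol\,\p_i\subset\A.$$
Let $Z_i\subset\bigwedge^iT$ be the cycles of the Koszul complex of
$f_1,\dots,f_{m+1}$, and let $\Theta=Z_1$. Thus $\Theta=T\cap\Ann_\A f^s$. In
case (II) it consists of the operators $\delta-\alpha s$ with
$\delta(f)=\alpha f$.

We have $\Sym J=S/S\sigma(\Theta)$. The Rees algebra of $J$ is $S/\PP$, where
$\PP$ is the prime ideal of height $m$ generated by the forms vanishing at
$(f_1,\dots,f_{m+1})$. If $P\in\A$ has order $i$, the coefficient of $s^i$ in
$Pf^s$ is $\sigma(P)(f_1,\dots,f_{m+1})f^{s-i}$. Hence
\begin{equation}\label{incl}
S\sigma(\Theta)\subset\sigma(\Ann_\A f^s)\subset\PP.
\end{equation}
Let $\Sigma\subset V(J)$ be the support over $\hol$ of $\PP/S\sigma(\Theta)$.
It is the closed set where $J$ is not of linear type.

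\begin{stat}{Definition}\label{tame}
We call $f$ {\em tame} if $\pd_\hol Z_i\leq m-i$ for $1\leq i\leq m$. We say
that $f$ satisfies (H) if it is tame and $\Sigma$ has codimension $\geq m$.
\end{stat}

In case (II), $Z_i$ is isomorphic to the module of logarithmic $(n-i)$-forms,
so this is the tameness of the divisor in the sense of \cite{W}.

\begin{stat}{Proposition}\label{cases}
1) If $V(J)$ has codimension $\geq m$, then $f$ satisfies (H).\\
2) If $\Theta$ is free, then $Z_i=\bigwedge^i\Theta$ and $f$ is tame.
\end{stat}
\begin{pf}
1) The Koszul homology vanishes in degrees $\geq2$. So for $i\geq2$ the tail of
the Koszul complex is a resolution of $Z_i$ of length $m-i$. The module $Z_1$
is a second syzygy, so $\pd Z_1\leq n-2\leq m-1$.

2) Both modules are reflexive. They agree outside $V(J)$, which has codimension
$\geq2$ because $f$ is reduced.
\end{pf}

Locally quasi-homogeneous free divisors have $\Sigma=\emptyset$
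\cite[th.~5.6]{CN}. So a free divisor satisfies (H) in case (II) if it is
locally quasi-homogeneous outside the origin. It satisfies (H) in case (I) if
it is so outside a curve and $f\in(f_1,\dots,f_n)$.

\parag\label{facts}
Let $\pp$ be a prime of $\hol$ of height $m$, and let $y_1,\dots,y_m$ generate
$\pp\hol_\pp$. In case (II) we have $\pp=\m$, and we put $\p'=s$. In case (I),
$\pp$ defines a branch of a curve, and we choose the coordinates so that
$x_n\notin\pp$. Then $dy_1,\dots,dy_m,dx_n$ is a basis of the $1$-forms over
$\hol_\pp$, and we let $\p_{y_1},\dots,\p_{y_m},\p'$ be the dual basis. Put
$\zeta=\sigma(\p')$. For $\pp\supset J$ we shall use two classical results.

\smallskip\noindent(K) {\em The ideal $\sigma(\Ann_\A f^s)$ is not contained in
$\pp S$.} This is due to Kashiwara \cite[\S\S5--6]{K}. In case (I) the radical
of this ideal is $\PP$, which has height $m$ and does not contain $f$. In case
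(II) the annihilator contains an operator $s^N+P_1s^{N-1}+\dots+P_N$ with
$P_i\in\D$ of order $\leq i$.

\smallskip\noindent(T) {\em The ideal $\PP_\pp$ contains a form congruent to a
power of $\zeta$ modulo $\pp$.} In case (II) this is the integral dependence of
$f$ on $\m\,(f_1,\dots,f_n)$. In case (I) it is the integral dependence of
$\p'(f)$ on $\pp J$ at a general point of the branch, given by Teissier's
idealistic Bertini theorem \cite{T}.

\section{The module $\A/\A\Theta$}

In this section $f$ satisfies (H). We put
$$M=\A/\A\Theta,\qquad K=\Ann_\A f^s/\A\Theta=\ker(M\to\A f^s).$$

\begin{stat}{Proposition}\label{first}
We have $\gr M=\Sym J$ and $\pd_S\Sym J\leq m$. The minimal graded resolution
of $\Sym J$ therefore lifts to a free resolution
$$0\to F_m\to\dots\to F_1\to F_0=\A\to M\to0.$$
If $\Theta$ is free, the Spencer complex
$F_i=\A\otimes_\hol\bigwedge^i\Theta$ is such a resolution.
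\end{stat}
\begin{pf}
The Koszul differential of the $\xi_i$ makes $S\otimes_\hol Z_\bullet$ a graded
complex, with $H_0=\Sym J$. Suppose that one of its graded pieces has higher
homology, and localize at a minimal prime $\pp$ of the support of that homology.
Let $h$ be the height of $\pp$ and $\nu$ the minimal number of generators of
$J_\pp$. Then $\nu\leq h+1$. This is clear if $h\geq m$ or $J_\pp=\hol_\pp$.
Otherwise $J_\pp$ is of linear type, so $\nu$ is its analytic spread, which is
at most $h$.

Write $T_\pp=T'\oplus T''$, with $T'$ of rank $\nu$ and
$T''\subset\Theta_\pp$, and let $Z'_i$ be the Koszul cycles of
$T'\to\hol_\pp$. Then
$(Z_\bullet)_\pp=Z'_\bullet\otimes\bigwedge^\bullet T''$, and the localized
complex is homotopy equivalent to $\Sym T'\otimes Z'_\bullet$. Since $Z'_i$ is
a direct summand of $(Z_{i+m+1-\nu})_\pp$, it is zero or has projective
dimension $\leq\nu-1-i$. Its depth is thus at least $h-\nu+1+i\geq i$. The
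higher homology has finite length, so it vanishes by the acyclicity lemma
\cite[lemme 1.8]{PS1}. This is a contradiction.

Hence $S\otimes Z_\bullet$ resolves $\Sym J$, and
$\pd_S\Sym J\leq\max_i(i+\pd Z_i)\leq m$. In particular, the kernel of
$S\otimes\Theta\to S$ is generated by elements $\sum_a\xi_a\otimes\theta_a$,
where $\theta_a=\sum_bv_{ab}\p_b\in\Theta$ and $(v_{ab})$ is skew-symmetric.
The operator $\theta'=\sum_a\p_a\theta_a$ lies in $T$ and kills $f^s$, so
$\theta'\in\Theta$. Thus each of these relations lifts to the element
$\sum_a\p_a\otimes\theta_a-1\otimes\theta'$ of the kernel of
$\A\otimes_\hol\Theta\to\A$. By the usual induction on the order,
$\sigma(\A\Theta)=S\sigma(\Theta)$.

Finally, if $\Theta$ is free, then $S\otimes Z_\bullet$ is the graded complex
of the Spencer complex.
\end{pf}

\begin{stat}{Proposition}\label{rank}
The module $K$ is the $\hol$-torsion of $M$, and it is supported in $\Sigma$.
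If $\pp\supset J$ is as in \ref{facts}, then $(\gr K)_{\pp S}=(\Sym J)_{\pp S}$,
and this module has the same finite length as $\hol_\pp/\ga_\pp$.
\end{stat}
\begin{pf}
By (\ref{incl}) and proposition \ref{first},
$\gr K\subset\PP/S\sigma(\Theta)$. Since $\A f^s$ has no $\hol$-torsion, the
first assertion follows. The equality at $\pp S$ follows from (K).

Let $\qq=\pp S+(\xi_1,\dots,\xi_m)$ and $Q=(\Sym J)_\qq$. By (T) we have
$\PP\not\subset\qq$, so $Q=(\PP/S\sigma(\Theta))_\qq$. By (H), it is killed by
a power of $\pp$. The regular ring $S_\qq$ has dimension $2m$, and $\pd Q\leq m$.
So $Q$ is zero or Cohen--Macaulay of dimension $m$, with $\pp S_\qq$ as its
only minimal prime. The elements $\xi_1,\dots,\xi_m$ form a regular system of
parameters of $S_\qq/\pp S_\qq$. The associativity formula for multiplicities
then shows that $Q_{\pp S}$ and $Q/(\xi_1,\dots,\xi_m)Q$ have the same length.
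The latter module is the localization of $(\hol/\ga)[\xi_{m+1}]$ at
$\pp[\xi_{m+1}]$, whose length is that of $\hol_\pp/\ga_\pp$.
\end{pf}

We denote this length by $r(\pp)$.

\section{Linkage of $\D$-modules}

\parag\label{constr}
Let $(F,d)$ be a resolution of length $c$ of a left $\A$-module $L$ by free
modules of finite rank, with $F_c=\A^b$. For an $\hol$-module $C$, put
$$\Sol_F(C)=\ker(C\otimes_\hol F_c\to C\otimes_\hol F_{c-1})
=\Tor_c^\hol(C,L).$$
Its elements are the differential operators $u:\hol^b\to C$, polynomial in $s$
in case (II), whose composition with the last matrix of $F$ is zero.

Suppose that $C$ is Cohen--Macaulay of codimension $c$. Let $(R,\rho)$ be an
$\hol$-free resolution of $C$ of length $c$, so that the dual complex $R^*$
resolves $C^\vee=\Ext^c_\hol(C,\hol)$. Given $u\in\Sol_F(C)$, lift it to
$u_0\in R_0\otimes F_c$ and choose successively $u_i\in R_i\otimes F_{c-i}$ with
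\begin{equation}\label{zigzag}
(\rho\otimes1)\,u_{i+1}=(1\otimes d)\,u_i,\qquad 0\leq i<c.
\end{equation}
This is possible because each $F_j$ is $\hol$-free and the right-hand side is a
cycle of the augmented complex $R\otimes F_{c-i-1}$. One solves (\ref{zigzag})
over $\hol$, separately for each monomial in the $\p_i$.

Viewed as maps $R_i^*\to F_{c-i}$, the $u_i$ form a morphism of complexes
$\A\otimes_\hol R^*_{c-\bullet}\to F_\bullet$. It induces a map
$$\varphi_u:\A\otimes_\hol C^\vee\to L.$$
We write $F(u)$ for its mapping cone, so that
$F(u)_i=F_i\oplus(\A\otimes R^*_{c+1-i})$. If $\varphi_u$ is injective, $F(u)$
is a free resolution of $L/\im\varphi_u$.

For a right $\A$-module $Y$, the map induced by $\varphi_u$ on
$\Tor_c^\A(Y,-)$ is given by $u_0$. It is therefore
\begin{equation}\label{tor}
\Hom_\hol(C,Y)\to\Tor_c^\A(Y,L)\subset Y\otimes_\A F_c,\qquad
\psi\mapsto(\psi\otimes1)(u).
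\end{equation}

\parag\label{equiv}
From now on $c=n$, or $c=n-1$ in case (I). Let $\pp$ be a prime of height $c$
with residue field $\kappa$, and let $Y_\pp=\kappa\otimes_\hol\A$. If $c=n-1$,
let $B_\pp=\kappa\langle\p'\rangle$ be the ring of ordinary differential
operators with meromorphic coefficients on the branch. If $c=n$, let
$B_\m=\CC$ in case (I) and $B_\m=\CC[s]$ in case (II).

The ring $B_\pp$ is a left and right principal ideal domain, and it acts on
$Y_\pp$ on the left by composition. The monomials in the transversal derivations
form a basis of $Y_\pp$ over $B_\pp$, and the elements killed on the right by
$\pp$ are those of $B_\pp(1\otimes1)$. Kashiwara's equivalence
\cite[th.~1.6.1]{HTT} says that
$$L\longmapsto\Tor^\A_c(Y_\pp,L)\simeq\{l\in L_\pp\mid\pp l=0\}$$
is an equivalence from the $\A_\pp$-modules in which every element is killed by
a power of $\pp$ to the $B_\pp$-modules. It sends $\A_\pp/\A_\pp\pp$ to
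$B_\pp$. Its proof only uses the relations $[\p_{y_i},y_j]=\delta_{ij}$, so it
applies over $\hol_\pp$.

For a finite $\hol$-module $C$, let $C'$ be the space of $\CC$-linear forms on
$C$ which vanish on some $\m^NC$. Evaluation at the origin identifies $Y_\m$
with $\hol'\otimes_\CC B_\m$. Hence $\Hom_\hol(C,Y_\m)=C'\otimes_\CC B_\m$, and
(\ref{tor}) becomes $\psi\mapsto\psi\circ u$. If $C$ has finite length, every
$\CC$-linear map $\hol\to C$ vanishing on a power of $\m$ is a differential
operator.

\begin{stat}{Proposition}\label{link}
Suppose that the $\hol$-torsion $L_0$ of $L$ is supported in codimension
$\geq c$. Let $\pp_1,\dots,\pp_l$ be distinct primes of height $c$, including
those in its support, with residue fields $\kappa_j$. Then $\Sol_F(\kappa_j)$
is a free $B_{\pp_j}$-module of finite rank $r_j$, and
$(L_0)_{\pp_j}\simeq(\A_{\pp_j}/\A_{\pp_j}\pp_j)^{r_j}$.

Choose bases of these modules and collect them into one operator
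$u:\hol^b\to\bigoplus_j\kappa_j^{r_j}$. If $c=n-1$, let $C$ be the
$\hol$-submodule of $\bigoplus_j\kappa_j^{r_j}$ generated by the coefficients
of $u$. If $c=n$, let $C$ be $\CC^{r_1}$ with any $\hol$-module structure. Then
$\varphi_u$ is injective, and $L_0/\im\varphi_u$ is supported in codimension
$>c$.
\end{stat}
\begin{pf}
Fix $j$ and drop it from the notation. Under the equivalence of \ref{equiv},
$\Sol_F(\kappa)$ corresponds to the noetherian module $(L_0)_\pp$, so it is
finitely generated. It is contained in the free $B_\pp$-module $Y_\pp^b$, so it
is free. This proves the first part.

The module $C$ is finite and its associated primes are among the $\pp_j$. As
its dimension is at most one, it is zero or Cohen--Macaulay of codimension $c$.
Also $u\in\Sol_F(C)$, so $\varphi_u$ is defined. Its image lies in $L_0$.

If $c=n-1$, then $C_\pp=\kappa^r$, because a nonzero $\kappa$-linear form
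vanishing on $C_\pp$ would give a relation among the chosen basis elements. For
both values of $c$, \ref{equiv} now gives $\Hom_\hol(C,Y_\pp)=B_\pp^r$, and
(\ref{tor}) sends the standard basis to the chosen basis of $\Sol_F(\kappa)$.
By the equivalence, $\varphi_u$ induces an isomorphism
$(\A\otimes C^\vee)_\pp\simeq(L_0)_\pp$. This proves the assertion on the
support.

Finally, $\A\otimes C^\vee$ has a filtration with graded module
$S\otimes C^\vee$. So its associated primes over $\hol$ are among the $\pp_j$.
The kernel of $\varphi_u$ vanishes at all of them, and is therefore zero.
\end{pf}

\section{The module $\D f^s$ for tame germs}

In this section $f$ satisfies (H), and $F$ is the resolution of $M$ given by
proposition \ref{first}, with $F_m=\A^b$.

\begin{stat}{Theorem}\label{mainI}
In case (I), let $\pp_1,\dots,\pp_l$ define the branches of $\Sigma$. Then
$\Sol_F(\kappa_j)$ is free of rank $r(\pp_j)$ over $B_{\pp_j}$. Let
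$u:\hol^b\to C$ be formed from bases as in proposition \ref{link}, and put
$$V=\{\psi\in C'\mid\psi\circ u=0\}.$$
Then $V=\Sol_{F(u)}(\CC)$, and its dimension $e$ is finite. Let
$v\in\Sol_{F(u)}((\hol/\m)^e)$ be formed from a basis of $V$. Then:
\begin{enumerate}
\item There is an exact sequence
$0\to\D\otimes_\hol C^\vee\to K\to(\D/\D\m)^e\to0$.
\item The complex $F(u)(v)$ is a free resolution of $\D f^s$. Its term of
degree $i$ is
$$F_i\ \oplus\ (\D\otimes R^*_{n-i})\ \oplus\
\bigl(\D\otimes{\textstyle\bigwedge}^{i-1}\hol^n\bigr)^e.$$
\item The ideal $\Ann_\D f^s$ is generated by $\Theta$ and the components of
the elements $u_{n-1}$ and $v_n$ defined by (\ref{zigzag}).
\end{enumerate}
If $u$ is surjective, then $e=0$ and $F(u)$ resolves $\D f^s$.
\end{stat}
\begin{pf}
By proposition \ref{rank}, we may apply proposition \ref{link} to $L=M$, with
$L_0=K$ and $c=n-1$. The module $\A_\pp/\A_\pp\pp$ has multiplicity one along
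$\pp S$, and multiplicities do not depend on the good filtration. So $r_j$ is
the length of $(\gr K)_{\pp_jS}$, which is $r(\pp_j)$.

The complex $F(u)$ is a free resolution of length $n$ of $M/\im\varphi_u$. The
$\hol$-torsion of this module is $K/\im\varphi_u$, and it is supported at the
origin. By the definition of the cone, $\Sol_{F(u)}(\CC)$ is the kernel of
(\ref{tor}) for $Y=Y_\m$, which is $V$.

Apply proposition \ref{link} again, now to $F(u)$ with $c=n$, and resolve
$(\hol/\m)^e$ by Koszul complexes. We find that $e$ is finite and that
$\varphi_v$ is an isomorphism from $(\D/\D\m)^e$ onto $K/\im\varphi_u$. This
gives 1 and 2. Assertion 3 describes the image of the differential from degree
$1$ to degree $0$.
\end{pf}

\begin{stat}{Theorem}\label{mainII}
In case (II), $\Sol_F(\CC)$ is a free $\CC[s]$-module of rank
$r=\dim_\CC\hol/\ga$, and $K\simeq(\D[s]/\D[s]\m)^r$. Let $u$ be formed from a
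basis, and let $C$ be any $\hol$-module of length $r$, identified with $\CC^r$
as a vector space. Then $F(u)$ is a free resolution of $\D[s]f^s$, and
$\Ann_{\D[s]}f^s$ is generated by $\Theta$ and the components of $u_n$. For
$C=(\hol/\m)^r$, resolved by Koszul complexes, there are $r$ such components.
\end{stat}
\begin{pf}
Apply proposition \ref{link} to $M$ with $c=n$. The rank is $r(\m)$, as in the
previous proof, and $\im\varphi_u=K$.
\end{pf}

\begin{stat}{Corollary}\label{quot}
Let $G$ be the resolution of $\A f^s$ given by either theorem. Let $G^+$ be
obtained from it by replacing $s$ by $s+1$, so that $G^+=G$ in case (I). The
cone of a lifting $G^+\to G$ of the inclusion $\A f^{s+1}\subset\A f^s$ is a
free resolution of $\A f^s/\A f^{s+1}$. If $F$ is the Spencer complex, the
lifting can be taken to be right multiplication by $f$ on the subcomplex $F^+$.
\end{stat}
\begin{pf}
The complex $G^+$ resolves $\A f^{s+1}$, which gives the first assertion. For
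$\theta(s)\in\Theta$ we have $\theta(s+1)f=f\theta(s)$. So
$P\otimes w\mapsto Pf\otimes w$ is a morphism $F^+\to F$. It extends degree by
degree to $G^+$, because $G^+/F^+$ has free terms and $G$ is a resolution.
\end{pf}

If $f\in(f_1,\dots,f_n)$, then $\D f^s=\D[s]f^s$ and
$\D f^{s+1}=\D[s]f^{s+1}$. If moreover $\Theta$ is free and $\Sigma$ is empty,
we recover the two resolutions of \cite[cor.~5.8, th.~5.9]{CN}.

\begin{stat}{Remark}
Knowing the rank makes the computation of $u$ finite. The solutions of order
$\leq N$ in the transversal derivations are the kernel of a finite matrix over
the Euclidean ring $B_\pp$. They form a submodule of $\Sol_F(\kappa)$ with
torsion-free quotient. So they are all the solutions as soon as their rank
reaches $r(\pp)$.
\end{stat}

\section{The module $\D f^s$ for free divisors}

In this section $f$ satisfies (H), $\Theta$ is free and $F$ is the Spencer
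complex. Let $\theta_i=\delta_i-\alpha_is$, $1\leq i\leq m$, be a basis of
$\Theta$, with $\alpha_i=0$ in case (I), and let
$w=\delta_1\wedge\dots\wedge\delta_m$. After multiplying $\theta_1$ by a unit,
we may assume that the contraction of $dx_1\wedge\dots\wedge dx_n$ with $w$ is
a nonzero constant multiple of $df$ in case (I), and of $f$ in case (II). Write
$[\theta_i,\theta_j]=\sum_lc_{ij}^l\theta_l$.

The next computation is the one behind the duality theorems of \cite{CU,N15}.

\begin{stat}{Lemma}\label{top}
We have $\sum_jc_{ij}^j=\alpha_i-\dv\delta_i$. The last matrix of $F$ has
entries $(-1)^{i-1}\theta_i^*$, where
$\theta_i^*=\delta_i+\dv\delta_i-(s+1)\alpha_i$. Consequently
$$\Sol_F(C)=\{u\mid u(\dv\delta-(s+1)\alpha)=0
\text{ for all }\delta-\alpha s\in\Theta\}.$$
\end{stat}
\begin{pf}
The Lie derivative along $\delta_i$ multiplies $w$ by $\sum_jc_{ij}^j$, the
volume form by $\dv\delta_i$, and their contraction by $\alpha_i$. This gives
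the first formula. In the Spencer differential of
$1\otimes\theta_1\wedge\dots\wedge\theta_m$, the term omitting $\theta_i$ has
coefficient $(-1)^{i-1}(\theta_i-\sum_jc_{ij}^j)$. Lastly,
$\theta_i^*(\phi)=\dv(\phi\delta_i)-(s+1)\phi\alpha_i$ for $\phi\in\hol$.
\end{pf}

\begin{stat}{Corollary}\label{one}
In case (II), suppose that $f\notin(f_1,\dots,f_n)$. Then $\Ann_{\D[s]}f^s$ is
generated by $\theta_1,\dots,\theta_n$ and one more operator. The module
$\D[s]f^s$ is resolved by the cone of a morphism from the Koszul complex of
$\alpha_1,\dots,\alpha_n$ to the Spencer complex of $\theta_1,\dots,\theta_n$.
The term of degree $i$ has rank $\binom{n+1}{i}$.
\end{stat}
\begin{pf}
The ideal $\ga=(\alpha_1,\dots,\alpha_n)$ is proper and has finite colength, so
the $\alpha_i$ form a regular sequence. Take $C=\hol/\ga$ in theorem
\ref{mainII}.
\end{pf}

When all the ranks are one, the operator $u$ is known in advance.

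\begin{stat}{Theorem}\label{reduced}
Suppose that $r(\pp)=1$ for every prime $\pp$ of height $m$ in $\Sigma$, and
let $I$ be the intersection of these primes. Then one can take for $u$ the
projection $\hol\to\hol/I$. Hence
$$\Ann_\A f^s/\A\Theta\simeq\A\otimes_\hol\Ext^m_\hol(\hol/I,\hol),$$
the complex $F(u)$ resolves $\A f^s$, and $\Ann_\A f^s$ is generated in order
$\leq m$.
\end{stat}
\begin{pf}
Fix such a $\pp$. Since $(\Sym J)_{\pp S}\neq0$, the coefficients of the
$\theta_i$ lie in $\pp$. We claim that $\dv\delta_i\in\pp$ too.

Write $\sigma(\theta_j)=\sum_l\beta_{jl}y_l$ with linear forms
$\beta_{jl}\in S_\pp$. Let $\Delta\in\kappa[\xi]$ be the class of $\det\beta$.
By (T), the module $(\Sym J)_\pp[\zeta^{-1}]$ is killed by a power of $\pp$. It
has no associated prime of height $>m$, because its projective dimension is
$\leq m$, and it has length one at $\pp S$. So it equals
$\kappa[\xi][\zeta^{-1}]$. Thus $\Delta$ is a unit in this ring, that is,
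$\Delta\in\kappa^*\zeta^m$.

Let $H=\{\sigma(\theta_i),-\}$ be the Poisson derivation. It sends $\hol_\pp$
and $\zeta$ into $\pp S_\pp$. So it acts on $\kappa[\xi]$, and $H(\Delta)=0$.
It acts on the $\sigma(\theta_j)$ by the matrix $c_i=(c_{ij}^l)$, and on the
$y_l$ by a matrix $a_i$ with $\tr a_i\equiv\dv\delta_i$ modulo $\pp$. Applying
$H$ to $\sigma(\theta_j)=\sum_l\beta_{jl}y_l$ and reducing modulo $\pp^2$, we
get $H(\beta)+\beta a_i=c_i\beta$ over $\kappa[\xi]$. By lemma \ref{top},
$$0=H(\Delta)=(\tr c_i-\tr a_i)\Delta=-2(\dv\delta_i)\Delta
\quad\text{in }\kappa[\xi].$$
This proves the claim.

It follows that $1\otimes1\in\Sol_F(\kappa)$. This element is part of a basis
of $Y_\pp$, and $\Sol_F(\kappa)$ has rank one, so it generates
$\Sol_F(\kappa)$. With these bases $C=\hol/I$ and $u$ is surjective. Each step
of (\ref{zigzag}) raises the order by at most one, so $u_m$ can be taken of
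order $\leq m$.
\end{pf}

\section{Examples and questions}

\begin{stat}{Example}
For an isolated singularity, $\hol/\ga\simeq J/(f_1,\dots,f_n)$ in case (II),
so $r=\mu-\tau$. Plane curves are free \cite{S}. By corollary \ref{one}, every
plane curve with $\mu\neq\tau$ has a resolution
$$0\to\D[s]\to\D[s]^3\to\D[s]^3\to\D[s]\to\D[s]f^s\to0.$$

Now let $f$ be the equation of a reduced projective plane curve, in case (I).
By the Euler relation, $r(\pp)=\mu-\tau$ on the line over each singular point.
Suppose that the curve is free and that $\mu-\tau\leq1$ at each point. By
theorem \ref{reduced}, $\Ann_\D f^s$ is generated in order $\leq2$. The
resolution of $\D f^s$ is made of the Spencer complex and the dual of the
Hilbert--Burch resolution of the set of points with $\mu\neq\tau$.
\end{stat}

In the following family the rank is arbitrary and $u$ has a closed form.

\begin{stat}{Proposition}\label{family}
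Let $g(x,y)$ be a reduced form of degree $k\geq3$, let $\ell=x+yz$, and let
$f=g\ell$. This divisor is free, and:
\begin{enumerate}
\item $\Ann_\D f^s/\D\Theta\simeq(\D/\D(x,y))^{k-2}$, and there is a resolution
$$0\to\D^{k-2}\to\D^{2k-3}\to\D^{k}\to\D\to\D f^s\to0.$$
It is $F(u)$, where the components of $u$ are, for $0\leq i\leq k-3$,
$$u^{(i)}\Bigl(\sum_{p,q}\phi_{pq}(z)\ell^py^q\Bigr)=
\sum_{p+q=i}(-1)^q\prod_{j=1}^p\Bigl(j-\frac{i+2}{k+1}\Bigr)\,
\frac{d^q\phi_{pq}}{dz^q}.$$
\item Every set of generators of $\Ann_\D f^s$ contains an operator of order
$\geq k-1$.
\end{enumerate}
\end{stat}
\begin{pf}
Let $E=x\p_x+y\p_y$. Write $g_y-zg_x=a\ell-by$, with $a,b$ homogeneous of
degree $k-2$ in $x,y$. The fields $E$, $\ell\p_z$ and $g_y\p_x-g_x\p_y+b\p_z$
are logarithmic, and their determinant is $\pm kf$. By Saito's criterion
\cite{S} the divisor is free, and $\Theta$ has the basis
$$\delta_1=\ell\p_z-\frac{y}{k+1}E,\qquad
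\delta_2=g_y\p_x-g_x\p_y+b\p_z-\frac{a}{k+1}E.$$
Outside the $z$-axis the divisor has normal crossings, so the only prime to
consider is $\pp=(x,y)$. We have $\ga=(\ell,b)$, and the Euler relation gives
$b\equiv-k\,g(-z,1)\,y^{k-2}$ modulo $\ell$. Hence $r(\pp)=k-2$.

1. For $p+q=i-1$ and $\phi\in\CC\{z\}$,
$$\dv(\phi\,\ell^py^q\delta_1)=\phi'\ell^{p+1}y^q+
\Bigl(p+1-\frac{i+2}{k+1}\Bigr)\phi\,\ell^py^{q+1},$$
and $u^{(i)}$ vanishes on this function. The divergences of the multiples of
$\delta_2$ lie in $\pp^{k-2}$. So $u^{(i)}\in\Sol_F(\kappa)$ by lemma
\ref{top}.

Moreover, $u^{(i)}(\phi\,\ell^j)$ is zero for $j\neq i$, and is a nonzero
constant multiple of $\phi$ for $j=i$. Hence the $u^{(i)}$ are a basis of a
direct summand of $Y_\pp$. Their number is $r(\pp)$, so they are a basis of
$\Sol_F(\kappa)$. The same formulas show that $C=\CC\{z\}^{k-2}$ and that $u$
is surjective. Theorem \ref{mainI} now gives 1.

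2. By (K), $\Ann_\D f^s$ is not contained in $\D(x,y)$. So it is enough to show
that every $P\in\Ann_\D f^s$ of order $\leq k-2$ lies in $\D(x,y)$. Suppose
that $P$ does not. After multiplying it on the left by a monomial in $x,y$, we
may assume that it is congruent modulo $\D(x,y)$ to a nonzero operator
$Q(z,\p_z)$ of order $\leq k-2$. Its component of weight zero for $E$ still
kills $f^s$, and it lies in $Q+\p_x\D+\p_y\D$.

Put $s=\lambda=-2/(k+1)$. Then $Qf^\lambda=\p_xU+\p_yW$, where
$U,W\in\hol[f^{-1}]f^\lambda$ are homogeneous of degree $-1$ in $x,y$. Here
$Qf^\lambda=\Psi f^\lambda$, with $\Psi$ a nonzero polynomial of degree
$\leq k-2$ in $y/\ell$. Fix a general value of $z$ and write
$xW-yU=\eta f^\lambda$. Thus $\eta$ is a homogeneous rational function of
degree $2$, with poles only on $f=0$. The Euler relation gives
$$d(\eta f^\lambda)=\Psi f^\lambda\,(x\,dy-y\,dx).$$
Since $\lambda$ is not an integer, the order of $\eta$ at each zero of $f$ on
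the projective line is one more than that of $\Psi$. So $\eta$ vanishes at the
$k$ zeros of $g$ and has a pole of order $\leq k-3$ at $\ell=0$. Its degree is
then at least $3$, a contradiction.
\end{pf}

\begin{stat}{Example}\label{four}
Take $f=xy(x+y)(x+yz)$, the free surface of \cite[ex.~6.2, 6.4]{CN}, with the
basis used there:
\begin{align*}
\delta_1&=xy\p_x+y^2\p_y-4(x+yz)\p_z,\\
\delta_2&=x(x+3y)\p_x-y(3x+y)\p_y+4x(z-1)\p_z.
\end{align*}
Here $u$ is the restriction to the $z$-axis. The first step of (\ref{zigzag})
is to write $\delta_i+\dv\delta_i=xA_i+yB_i$. We can take $A_1=-4\p_z$ and
$A_2=x\p_x+4(z-1)\p_z+3$. The second step gives the new generator
$P=y^{-1}(A_2\delta_1-A_1\delta_2)$, namely
\begin{align*}
P={}&x^2\p_x^2+xy\p_x\p_y+8x\p_x\p_z+(4yz-8y-12x)\p_y\p_z\\
&+16z(1-z)\p_z^2+4x\p_x+3y\p_y+(16-28z)\p_z.
\end{align*}
So $\Ann_\D f^s=\D(\delta_1,\delta_2,P)$, in agreement with the machine
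computation of \cite[\S3.1]{N08}, and the resolution has ranks $1,3,3,1$.
Modulo $\p_x\D+\p_y\D$, the operator $P/16$ is the Legendre operator
$z(1-z)\p_z^2+(1-2z)\p_z-\frac14$. The missing generator is thus a lifting of
the Picard--Fuchs equation of the double cover of the line branched at four
points.
\end{stat}

\begin{stat}{Example}
The condition on $\Sigma$ cannot be dropped from (A), even for free divisors.
Regard the polynomial of example \ref{four} as a germ in four variables
$x,y,z,t$. By flat base change, $K\simeq\D/\D(x,y,\p_t)$. Its support is a
plane and its characteristic variety has dimension $5$. The characteristic
variety of an induced module $\D\otimes_\hol C$ has dimension $4+\dim C$. So
$K$ has no finite filtration with induced quotients.
\end{stat}

We have therefore not found resolutions for all free divisors. The next two
cases are left open.

\begin{stat}{Problem}
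Construct a resolution of $\D[s]f^s/\D[s]f^{s+1}$ when $f$ is not Euler
homogeneous and $(f,f_1,\dots,f_n)$ fails to be of linear type along a curve.
\end{stat}

\begin{stat}{Problem}
For a Koszul free divisor with $\dim\Sigma\geq2$, can the induced modules of
section 3 be replaced by Spencer complexes along the logarithmic strata?
\end{stat}

\end{document}
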